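\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{Fermat's principle and the accumulated phase in quantum gravitational optics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Vacuum polarization gives a curved space-time a refractive index and so changes the optical path that enters Fermat's principle. We determine how far this change can accumulate, at order $\alpha$, for every frequency and to all orders in the tidal curvature along the ray. No symmetry is assumed. Under the null energy condition the accumulated phase is at most $C\alpha N^2\log(2+\omega/m^2\ell)$, where $N$ is the Morse index of the arrival time, $\ell$ is the shortest distance between conjugate points and $C$ is an absolute constant. The distance travelled does not enter. The power of $N$ cannot be lowered and the logarithm cannot be removed. For any nondegenerate lens of finite thickness the real phase has a finite high frequency limit. For conformally flat lenses this limit is $-(N-1)\alpha/6$, whatever the distribution of matter. At high frequency the polarization summed phase can have either sign.
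\end{abstract}
\maketitle

\section{Introduction}
Quantum gravitational optics (QGO) began with the discovery by Drummond and Hathrell that vacuum polarization shifts the light cone of a low frequency photon in a curved background \cite{DH,ShoreRev}. Ahmadi, Khoeini-Moghaddam and Nouri-Zonoz \cite{AKN} expressed this effect as a Fermat principle for stationary space-times. They found an effective refractive index linear in the curvature, and carried over to it the polarization sum rule and the horizon theorem of Shore \cite{Shore96}. They closed by asking whether the corrections pile up over long distances.

A time shift can be resolved only if the corresponding phase is of order one. Since the low frequency phase grows linearly with the frequency, the question cannot be settled within the low frequency theory. Hollowood, Shore and Stanley obtained the refractive index at all frequencies, as a nonlocal functional of the Van Vleck--Morette matrix \cite{HS,HSS,HSopt}. Its singularities at conjugate points have been studied with the Maslov index \cite{OS}. It has been evaluated for particular backgrounds, among them homogeneous plane waves, black holes and single shock waves. For the shock waves, in scalar QED, the time advance was shown to disappear at high frequency \cite{HSshock}. The one-loop phase is also known at first order in Newton's constant for all impact parameters \cite{BILS}. Within the range of validity of low energy effective theories, time advances have been found to be unresolvable for black holes \cite{dRT} and for stacked shock waves \cite{CdRMT}, and other causality tests have recently been applied to two explicit geometries \cite{DDG}. To our knowledge there is no estimate that holds both for a general ray and for all frequencies.

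We prove such an estimate here and show that its dependence on the number of conjugate points is optimal. Section II puts the one-loop phase in a form that remains meaningful at caustics. Section III gives the main result, the bound (\ref{main}) in terms of the Morse index of Fermat's principle. In Section IV we find the high frequency limit (\ref{high}) for a general lens, and its closed form (\ref{quant}) for conformally flat lenses. In Section V we return to the polarization sum rule and the horizon theorem, and construct rays on which the phase grows as the square of the index. The scope of the results is discussed in the last section.

\section{Vacuum polarized photon propagation at arbitrary frequency}
Let $\gamma$ be a complete null geodesic with affine parameter $u$, followed by a photon with wave vector $\omega\,d/du$. In a parallel transverse frame the Jacobi equation is $\ddot y+hy=0$, where $h_{ij}(u)=R_{uiuj}$ is a smooth symmetric $2\times2$ matrix. We assume throughout the null energy condition
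\begin{equation}\label{nec}
\tr h=R_{uu}\geq0 .
\end{equation}
We write $t=u-u'$, and $A(u,u')$ for the matrix solution of the Jacobi equation with $A=0$ and $\partial_uA=\one$ at $u=u'$. Two distinct points are conjugate when $\det A(u,u')=0$. The Hilbert--Schmidt norm of a matrix is $|\cdot|$.

At order $\alpha$ the photon amplitude is multiplied by $\one+i\Theta$, where $\Theta=\omega\int\delta n\,du$ is a matrix in polarization space. Its Hermitian part ${\rm Re}\,\Theta$ is the phase delay, and $2\,{\rm Im}\,\Theta$ is the probability of pair creation. When the curvature is small compared with $m^2$ and $\omega^2$, where $m$ is the electron mass, $\Theta$ is given at leading order by its value in the Penrose limit \cite{HS,HSS},
\begin{equation}
ds^2=-2\,du\,dv-(x\cdot h(u)x)\,du^2+dx\cdot dx .
\end{equation}

The one-loop index in this metric was computed covariantly in \cite{HSS}. We need it in a Hilbert space form, which light-front perturbation theory supplies. In the gauge $A_v=0$ the curvature enters the light-front Hamiltonian only through a potential $\frac12k\,x\cdot hx$ for each particle of longitudinal momentum $k$. The vertices, instantaneous terms and counterterms are those of flat space. For a pair with momentum fractions $\xi$ and $1-\xi$, the centre of mass therefore moves like the photon. The relative motion has the Hamiltonian
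\begin{equation}
z+\frac{p^2}{2\mu}+\frac\mu2\,x\cdot hx,\qquad \mu=\xi(1-\xi)\omega,\qquad z=\frac{m^2}{2\mu}.
\end{equation}
The product of the two vertices, summed over spins and taken with the measure $d\xi\,d^2p$, is \cite{BKS}
\begin{equation}
\frac{\alpha}{8\pi^2\mu^2}\left[(2\xi-1)^2p_ip'_j+(\varepsilon p)_i(\varepsilon p')_j+m^2\delta_{ij}\right],
\end{equation}
where $\varepsilon$ is the rotation through a right angle.

We scale $\mu$ out of $x$ and $p$, and let $U(u,u')$ be the unitary evolution on $L^2(\mathbb R^2)$ generated by $\frac12(p^2+x\cdot hx)$. With $|0\rangle$ the position eigenstate at $x=0$, put
\begin{equation}
|s_i\rangle=p_i|0\rangle\quad(i=1,2),\qquad |s_0\rangle=\sqrt{2z}\,|0\rangle,\qquad K_{ab}(u,u')=\langle s_a|U(u,u')|s_b\rangle .
\end{equation}
The kernel consists of a $2\times2$ block $K_\perp$ and an entry $K_{00}$. Away from conjugate points the Van Vleck formula gives
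\begin{equation}\label{kernel}
K_\perp=-\frac{A^{-T}}{2\pi\sqrt{\det A}},\qquad K_{00}=-\frac{iz}{\pi\sqrt{\det A}} .
\end{equation}
A superscript $\flat$ denotes the flat space value, for which $A=t\one$. For real test functions $\chi,\tilde\chi$ define
\begin{equation}\label{T}
T(\chi,\tilde\chi)=\iint_{u>u'}\chi(u)\tilde\chi(u')\,e^{-izt}\,(K-K^\flat)(u,u')\,du\,du' .
\end{equation}
Second order perturbation theory, with the flat space self-energy subtracted, gives
\begin{equation}\label{Theta}
\Theta=\frac{i\alpha}{2}\int_0^1d\xi\left[(2\xi-1)^2\,T_\perp+\varepsilon T_\perp\varepsilon^T+T_{00}\one\right].
\end{equation}
Here $T$ without arguments is the adiabatic limit of $T(\chi_R,\chi_R)$ as $R\to\infty$, where $\chi_R(u)=\chi(u/R)$ and $\chi=1$ near the origin. The existence of this limit is proved in Section III.

As a check, insert $A/t=\one-\frac16t^2h+\frac1{12}t^3\dot h+\cdots$ and integrate over $t$ and $\xi$ at fixed $u$. The result is
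\begin{equation}\label{low}
\delta n=-\frac{\alpha}{360\pi m^2}\left(13R_{uu}\one-4h\right)-\frac{i\alpha\omega}{2520\pi m^4}\left(25\dot R_{uu}\one-6\dot h\right)+\cdots .
\end{equation}
The first term is the Drummond--Hathrell index on which \cite{AKN} is based. The second has the tensor structure given in Eq.~(1.1) of \cite{HSopt}. Equation (\ref{Theta}) is our only physical input.

To give $K$ a meaning at caustics we use the pair states
\begin{equation}
V_a[\chi]=\int du\,\chi(u)e^{izu}\,U(0,u)|s_a\rangle .
\end{equation}
On a short interval the Jacobi equation has an invertible matrix solution $E$ with $\Omega=\dot EE^{-1}$ symmetric. If $\dot\psi=E^{-1}E^{-T}$, the functions \cite{Gibbons}
\begin{equation}
\frac{1}{2\pi\sqrt{\det E}}\exp\left(\tfrac i2\,x\cdot\Omega x+iq\cdot E^{-1}x-\tfrac i2\,q\cdot\psi q\right)
\end{equation}
form a $\delta$-normalized basis of solutions of the Schr\"odinger equation. Since $\dot\psi>0$, repeated integration by parts in $u$ shows that $V_a[\chi]$ is a Schwartz function of $q$. A partition of unity extends this to every test function $\chi$. The scalar products $\langle V_a[\chi],V_b[\tilde\chi]\rangle$ then define $e^{-izt}K_{ab}$ as a distribution on the whole $(u,u')$ plane.

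Near the diagonal, the substitution $q\to[(\psi(u)-\psi(u'))/t]^{-1/2}q$ shows that $K$ is the distribution $K^\flat$ times a smooth factor $1+O(t^2)$. Thus $K-K^\flat$ is smooth there, and (\ref{T}) is well defined.

Put $\|\chi\|^2=\sum_a(\|V_a[\chi]\|^2+\|V^\flat_a[\chi]\|^2)$ and $\hat\chi(k)=\int\chi e^{iku}du$. If the support of $\chi$ lies entirely after that of $\tilde\chi$, then
\begin{equation}\label{product}
T_{ab}(\chi,\tilde\chi)=\langle V_a[\chi],V_b[\tilde\chi]\rangle-\langle V^\flat_a[\chi],V^\flat_b[\tilde\chi]\rangle,\qquad |T(\chi,\tilde\chi)|\leq\|\chi\|\,\|\tilde\chi\|,
\end{equation}
while $T(\tilde\chi,\chi)=0$. The hermiticity of $K$ and the free momentum representation give
\begin{equation}\label{norm}
\|\chi\|^2=\frac2\pi\int_z^\infty k\,|\hat\chi(k)|^2dk+2\,{\rm Re}\,\tr T(\chi,\chi).
\end{equation}
This is a form of the optical theorem of \cite{HSopt}. With (\ref{product}) and (\ref{norm}) we shall never have to estimate the kernel at a caustic.

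\section{Fermat's principle and the accumulated phase}
By Fermat's principle the classical ray makes the arrival time stationary. The first order change of the optical path is therefore the integral of $\delta n$ along that ray, which is $\Theta/\omega$. We shall control it by the second variation of the classical arrival time. The latter is a positive multiple of
\begin{equation}
I(y)=\int\left(|\dot y|^2-y\cdot hy\right)du,
\end{equation}
and its Morse index on a segment is the number of interior points conjugate to the source, counted with multiplicity \cite{Morse}.

Let $N$ be the supremum of this index over all finite segments of $\gamma$. Let $\ell$ be the infimum of the affine distances between conjugate points. We assume $1\leq N<\infty$, and treat $N=0$ in Section V. In this section $C$ and $c$ denote positive absolute constants.

\subsection{Consequences of focusing}
Call an open interval {\it free} if it contains no conjugate pair. By Jacobi's criterion this holds exactly when $I\geq0$ for all test fields supported in it.

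There cannot be $N+1$ fields with disjoint supports and $I<0$, so some half-line extending to $-\infty$ is free. Put $c_0=-\infty$, and let $(c_k,c_{k+1})$ be the largest free interval starting at $c_k$. Suppose that $c_1,\dots,c_\nu$ are finite. Then $(c_{\nu-1},\infty)$ supports a field with $I<0$. Its support begins at some $b>c_{\nu-1}$, so $(c_{\nu-2},b)$ supports another, and so on. Hence $\nu\leq N$, and at most $N$ points $c_k$ cut the ray into free intervals. Every closed interval bounded by a conjugate pair contains some $c_k$, so $\ell>0$.

Define
\begin{equation}
r(u)=\max\Big(\frac\ell2,\ \min_k|u-c_k|\Big).
\end{equation}
This function has Lipschitz constant $1$, and $(u-r(u),u+r(u))$ is always free.

In a free interval the matrix $\Omega(u;u')=\partial_uA\,A^{-1}$ is regular for $u>u'$. It is symmetric and obeys $\dot\Omega+\Omega^2+h=0$. By (\ref{nec}) its trace satisfies $\dot\theta\leq-|\Omega|^2\leq-\theta^2/2$. If the interval ends at $b$, it follows that
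\begin{equation}\label{ray}
-\frac{2}{b-u}\leq\theta(u;u')\leq\frac2{u-u'} .
\end{equation}
Take any $u_0$, put $r=r(u_0)$ and choose $u'=u_0-r/2$. Integrating $|\Omega|^2\leq-\dot\theta$ gives
\begin{equation}\label{L2}
\int_{|u-u_0|\leq r/4}|\Omega|^2du\leq\frac8r+\frac8{3r}<\frac{11}r .
\end{equation}

We also need the dependence on $u'$. From $A=E(u)[\psi(u)-\psi(u')]E(u')^T$ one finds $\partial_{u'}\Omega(u;u')=A^{-T}A^{-1}$. Taking the trace and using (\ref{ray}), we have
\begin{equation}\label{far}
\int_{c_k}^{u-d}|A^{-1}(u,u')|^2du'\leq\frac2d+\frac2{c_{k+1}-u}\qquad(c_k<u-d<u<c_{k+1}).
\end{equation}

\subsection{Short segments}
Let $J$ be an interval of length $d$ that carries a symmetric solution of $\dot\Omega+\Omega^2+h=0$ with $d\int_J|\Omega|^2\leq\eta_0^2$, where $\eta_0=1/10$. Let $\chi,\tilde\chi$ be supported in $J$, with $k$-th derivatives bounded by $Cd^{-k}$ for $k\leq2$. We claim that
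\begin{equation}\label{local}
|T(\chi,\tilde\chi)|+\|\chi\|^2\leq C(1+zd)^{-1/2}.
\end{equation}
No pointwise bound on $h$ is needed.

By scaling take $d=1$. Write $A=t(\one+X)$. Up to constant factors, the two blocks of $K-K^\flat$ are $\Phi(X)/t^2$ and $z\Phi(X)/t$, with
\[
\Phi(X)=\frac{(\one+X)^{-T}}{\sqrt{\det(\one+X)}}-\one\qquad\text{and}\qquad\Phi(X)=\frac1{\sqrt{\det(\one+X)}}-1
\]
respectively. Put $F(u,u')=\chi(u)\tilde\chi(u')$ and $W(t)=\int du\,[F\,\Phi(X)](u,u-t)$. We first show, for either $\Phi$, that
\begin{equation}\label{W}
|W^{(k)}(t)|\leq Ct^{2-k},\qquad k=0,1,2 .
\end{equation}

Introduce a complex parameter $\lambda$. Let $P$ solve $\partial_uP(u,s)=\lambda\Omega(u)P(u,s)$ with $P(s,s)=\one$, and set
\begin{equation}
A_\lambda=t(\one+X_\lambda)=\int_{u'}^uP(u,s)P(u',s)^Tds .
\end{equation}
This equals $t\one$ at $\lambda=0$ and $A$ at $\lambda=1$. Its derivatives are
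\begin{align}
\partial_uA_\lambda&=\lambda\Omega(u)A_\lambda+P(u',u)^T,\qquad \partial_{u'}A_\lambda=\lambda A_\lambda\Omega(u')-P(u,u'),\nonumber\\
\partial_u\partial_{u'}A_\lambda&=\lambda\Omega(u)\,\partial_{u'}A_\lambda+\lambda P(u',u)^T\Omega(u').\label{der}
\end{align}
Let $\eta=\int_{u'}^u|\Omega|$, which is at most $\eta_0$, and let $M=|\Omega(u)|+|\Omega(u')|+\eta/t$. By Minkowski's inequality $\int M(u,u-t)^2du\leq9\eta_0^2$ for each $t$.

For $|\lambda|\eta\leq\eta_0$ the operator norm of $X_\lambda$ is at most $e^{\eta_0}-1$. On this disc the functions $t^{j+k}\partial_u^j\partial_{u'}^k\Phi(X_\lambda)$, with $j,k\in\{0,1\}$, are holomorphic in $\lambda$ and vanish at $\lambda=0$. By (\ref{der}) they are bounded by $C(1+|\lambda|tM)^2$. Let $Q$ be $\Phi(X)$ minus its term of first order in $\lambda$. Then
\begin{equation}\label{Q}
|\partial_u^j\partial_{u'}^kQ|\leq Ct^{2-j-k}M^2,\qquad j,k\in\{0,1\}.
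\end{equation}
If $tM\leq\eta_0/2$, this is Cauchy's estimate on the smaller disc $|\lambda|\leq\eta_0/(tM)$. If $tM>\eta_0/2$, the value at $\lambda=1$ is at most $C(1+tM)^2$, and Cauchy's estimate bounds the first order term by $CtM$. Both are at most $C(tM)^2$.

A derivative with respect to $t$ can be taken inside the integral defining $W$ either as $\partial_u$ or as $-\partial_{u'}$. In particular the second derivative can be taken as $-\partial_u\partial_{u'}$. Hence (\ref{Q}) proves (\ref{W}) for the contribution of $Q$.

The first order term is a constant linear map applied to $t^{-1}\int_{u'}^u(2s-u-u')\Omega(s)\,ds$. Its contribution to $W$ is the same map applied to
\begin{equation}
\int_Jds\,\Omega(s)\;t\int_0^1(1-2y)\,F\big(s+yt,\,s-(1-y)t\big)\,dy .
\end{equation}
The coefficient of $\Omega(s)$ has a bounded second derivative in $t$. It vanishes at $t=0$ together with its first derivative, because $\int_0^1(1-2y)dy=0$. Since $\int_J|\Omega|\leq\eta_0$, this completes the proof of (\ref{W}).

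After one integration by parts in $T_{00}$, both blocks of $T$ have the form $\int_0^1e^{-izt}f(t)\,dt$, with $f$ a constant multiple of $W/t^2$ or of $(W/t)'$. By (\ref{W}), $|f|\leq C$ and $|f'|\leq C/t$. The integral is therefore bounded. For $z>1$, splitting it at $t=1/z$ and integrating by parts gives the better bound $C(1+\log z)/z$. This proves (\ref{local}) for $T$. The bound on $\|\chi\|^2$ follows from (\ref{norm}) and $|\hat\chi(k)|\leq C(1+k)^{-2}$.

\subsection{The complete ray}
We use a decomposition of Whitney type \cite{Stein}. Choose points $u_j$, $j\in\mathbb Z$, with $\int_{u_j}^{u_{j+1}}du/r=10^{-4}$, and write $r_j=r(u_j)$. These points exhaust the ray, because $r$ grows at most linearly. Let $\sigma_j$ be a rescaled copy of a fixed smooth step, rising from $0$ to $1$ in the middle third of $[u_j,u_{j+1}]$. The {\it cells} $\chi_j=\sigma_{j-1}-\sigma_j$ sum to one. By (\ref{L2}), the estimate (\ref{local}) applies to any two equal or adjacent cells, with $d$ comparable to $r_j$.

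For each $\varrho>0$, at most $CN$ cells have $\varrho\leq r_j\leq2\varrho$. At most $C$ of these have $u_j$ in any one interval $(c_k,c_{k+1})$. Fix $z>0$ and put
\begin{equation}
\Lambda=\log\Big(2+\frac1{z\ell}\Big).
\end{equation}
Call a cell {\it intermediate} if $\ell/2<r_j\leq1/z$. Let $\phi$ be a sum of consecutive intermediate cells. It contains at most $C\Lambda$ cells. Its support has length at most $C/z$ and lies in a single $(c_k,c_{k+1})$, and on it $c_{k+1}-u\geq r(u)/2$.

Equal and adjacent cells contribute at most $C\Lambda$ to $T(\phi,\phi)$. For the other pairs $t\geq c\,r(u)$, and (\ref{kernel}) gives
\[
|K-K^\flat|\leq C\left(|A^{-1}|^2+t^{-2}+z^2\right).
\]
By (\ref{far}) these pairs contribute at most $C+C\int_{{\rm supp}\,\phi}du/r\leq C\Lambda$. Moreover $\phi$ is the difference of two steps of width at least $c\ell$, so $|\hat\phi(k)|\leq Ck^{-1}(1+\ell k)^{-1}$. With (\ref{norm}) we obtain
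\begin{equation}\label{run}
|T(\phi,\phi)|+\|\phi\|^2\leq C\Lambda .
\end{equation}

Now regroup the partition of unity into pieces $\phi_b$ with weights $w_b$. Each maximal run of intermediate cells is one piece, of weight $\Lambda^{1/2}$. Every other cell is a piece by itself, of weight $(1+zr_j)^{-1/4}$. Then
\begin{equation}\label{pairs}
|T(\phi_b,\phi_{b'})|\leq Cw_bw_{b'}
\end{equation}
for all $b,b'$. For equal pieces and for adjacent single cells this is (\ref{local}) or (\ref{run}). For pieces that are not adjacent it follows from (\ref{product}), however many caustics separate them. For a run adjacent to a single cell, apply (\ref{local}) to the end cell of the run and (\ref{product}) to the rest of it.

There are at most $2N$ runs, and at most $CN$ cells with $r_j=\ell/2$. The weights of the cells with $r_j>1/z$ sum to at most $CN$, by comparison with a geometric series. Therefore $\sum_bw_b\leq CN\Lambda^{1/2}$.

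For large $R$ the switching function $\chi_R$ equals one on all runs, and $\chi_R\chi_j$ obeys the derivative bounds of a cell uniformly in $R$. By dominated convergence the adiabatic limit exists and equals $\sum_{b,b'}T(\phi_b,\phi_{b'})$. Thus
\begin{equation}\label{Tbound}
|T|\leq CN^2\log\Big(2+\frac1{z\ell}\Big).
\end{equation}
Since $z\geq2m^2/\omega$ for all $\xi$, substitution in (\ref{Theta}) gives our main result.

{\it On every complete ray that satisfies the null energy condition and has Morse index $1\leq N<\infty$, the one-loop phase exists at every frequency and obeys
\begin{equation}\label{main}
|\Theta(\omega)|\leq C\,\alpha\,N^2\log\Big(2+\frac{\omega}{m^2\ell}\Big),
\end{equation}
where $C$ is an absolute constant.}

The ratio $\omega/\ell$ is independent of the normalization of $u$. If $h\leq h_{\max}\one$, Sturm comparison gives $\ell\geq\pi/\sqrt{h_{\max}}$. The bound does not involve the length of the curved region, the rate at which the curvature falls off, or the derivatives of the curvature.

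Two consequences follow. First, the time shift ${\rm Re}\,\Theta/\omega$ tends to zero at high frequency on every such ray. Second, $\omega$ is conserved in the Penrose limit. The relative change in $L^2$ of a wave packet with frequencies below $\omega$ is therefore also bounded by the right hand side of (\ref{main}). A resolvable displacement of the packet requires $N^2\log(2+\omega/m^2\ell)$ to be at least of order $1/\alpha$.

\section{High frequency limit}
\subsection{General lenses}
Suppose that $h$ vanishes outside a finite interval $(-L,L)$. The Jacobi matrix that equals $\one$ before this lens has a constant derivative $-\Gamma$ after it. The matrix $\Gamma$ is the inverse focal length, and we call the lens nondegenerate if $\det\Gamma\neq0$. Constants in this section may depend on the lens.

For $u>L$ and $u'=-s<-L$ we have
\begin{equation}\label{bilinear}
A=-us\,\Gamma+uB_1+sB_2+B_3
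\end{equation}
with constant matrices $B_i$. For a nondegenerate lens we may enlarge $L$ so that $\det A\neq0$ for $u,s\geq L$. Write $1=\chi_-+\chi_c+\chi_+$, where $\chi_c$ has compact support and $\chi_\pm$ is a smooth step supported in $\pm u>L$. We let $z\to0$ anywhere in the quadrant ${\rm Re}\,z\geq0$, ${\rm Im}\,z\leq0$, using (\ref{kernel}) and (\ref{T}) to define $T$ for complex $z$.

The terms $T(\chi_\pm,\chi_\pm)$ and $T(\chi_-,\chi_+)$ vanish. Every term with a bounded domain of integration is continuous at $z=0$, where its $00$ entry vanishes.

In $T(\chi_+,\chi_c)$ we may therefore replace $\chi_+$ by a step lying beyond the support of $\chi_c$. We use (\ref{product}) in the basis of outgoing momenta. Each of its two terms is the integral of a Schwartz function of $p$, continuous in $z$, against $p_i\,\hat\chi_+(-z-p^2/2)$ or $2z\,\hat\chi_+(-z-p^2/2)$. Here $|\hat\chi_+|\leq C/|z+p^2/2|$, so these two factors are bounded by $C/|p|$ and $C$. By dominated convergence the transverse block has a limit and the $00$ entry tends to zero. The same holds for $T(\chi_c,\chi_-)$.

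There remains $T(\chi_+,\chi_-)$. By (\ref{bilinear}), $K_\perp=O(u^{-2}s^{-2})$ is absolutely integrable. The entry $K_{00}$ is $z/(us)$ times a smooth function of $1/u$ and $1/s$. Integration by parts in the ranges $u>1/|z|$ and $s>1/|z|$ shows that it contributes $O(|z|\log^2|z|)$. For the flat kernel, the weight $\int\chi_+(u)\chi_-(u-t)\,du$ vanishes for small $t$ and equals $t$ minus a constant for large $t$. Collecting terms,
\begin{equation}\label{smallz}
T_\perp=-\frac{\log(iz)}{2\pi}\one+T_\infty+o(1),\qquad T_{00}=\frac1\pi+o(1),
\end{equation}
where the matrix $T_\infty$ does not depend on the direction in which $z\to0$.

By (\ref{smallz}) and (\ref{Tbound}), the remainders are bounded by $C\log(2+z)$ for all real $z>0$. We may therefore take the limit under the integral over $\xi$ in (\ref{Theta}). Using $\int_0^1[1+(2\xi-1)^2]d\xi=4/3$, we arrive at the following statement.

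{\it For every nondegenerate lens there is a constant matrix $\Theta_\infty$ such that
\begin{equation}\label{high}
\Theta(\omega)=\frac{i\alpha}{3\pi}\log\Big(\frac\omega{m^2\ell}\Big)\one+\Theta_\infty+o(1)\qquad(\omega\to\infty).
\end{equation}
The real phase tends to a finite limit. The pair creation probability grows as $(2\alpha/3\pi)\log\omega$ for both polarizations, with a coefficient independent of the lens.}

In particular the logarithm in (\ref{main}) cannot be removed.

\subsection{Conformally flat lenses}
If $h=\frac12R_{uu}\one$, as in any conformally flat space-time, $\Theta_\infty$ can be computed. Choose a complex solution $\rho e^{i\vartheta}$ of the Jacobi equation with $\rho^2\dot\vartheta=1$. Then $A=a\one$, where $a=\rho(u)\rho(u')\sin[\vartheta(u)-\vartheta(u')]$. The substitution $x\to x/\rho$, with the phase factor $e^{i\dot\rho x^2/2\rho}$, turns the relative motion into that of a unit oscillator with time $\vartheta$ \cite{LR}. Hence, as distributions,
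\begin{equation}
K_\perp=-\frac{\dot\vartheta(u)\dot\vartheta(u')}{2\pi\sin^2[\vartheta(u)-\vartheta(u')-i0]}\one,\qquad K_\perp-K_\perp^\flat=-\frac{\one}{2\pi}\,\partial_u\partial_{u'}{\cal L}.
\end{equation}
Here ${\cal L}=\log|a/t|+i\pi\kappa$, and $\kappa(u,u')$ is the number of zeros of $a(\cdot,u')$ in $(u',u)$.

To find $T_\infty$ we may take $z=-iw$ with $w>0$. Since ${\cal L}=O(t^2)$ at the diagonal, two integrations by parts give the absolutely convergent integral
\begin{equation}
T_\perp=\frac{w^2\one}{2\pi}\iint_{u>u'}e^{-wt}{\cal L}\,du\,du' .
\end{equation}
The function ${\cal L}$ vanishes when both points lie on the same side of the lens. The formula for $a$ gives $\int_{-L}^L|{\cal L}|\,du'\leq C\log(2+|u|)$, and likewise with the two points exchanged. The strips $|u'|\leq L$ and $|u|\leq L$ therefore contribute $O(w|\log w|)$.

For $u,s>L$ we have $\kappa=N/2$, because each conjugate point has multiplicity two. Regarding $\Gamma$ now as a number, we find from (\ref{bilinear})
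\[
{\cal L}=\log\frac{|\Gamma|us}{u+s}+\frac{i\pi N}2+O\Big(\frac1u+\frac1s\Big).
\]
With the weight $w^2e^{-w(u+s)}$ on the positive quadrant, the mean of $\log u$ is $-\gamma_E-\log w$ and that of $\log(u+s)$ is $1-\gamma_E-\log w$, where $\gamma_E$ is Euler's constant. This determines $T_\infty$. For real $z$, (\ref{smallz}) becomes
\begin{equation}
T_\perp=\frac{\one}{2\pi}\left[\log\frac{|\Gamma|}z-\gamma_E-1+\frac{i\pi}2(N-1)\right]+o(1).
\end{equation}
Finally we use $\int_0^1[1+(2\xi-1)^2]\log[\xi(1-\xi)]\,d\xi=-26/9$ in (\ref{Theta}).

{\it For every nondegenerate conformally flat lens and both polarizations,
\begin{equation}\label{quant}
\Theta(\omega)=-\frac{\alpha}{6}(N-1)+\frac{i\alpha}{3\pi}\left[\log\frac{2\omega|\Gamma|}{m^2}-\gamma_E-\frac53\right]+o(1).
\end{equation}
The limiting real phase depends on the lens only through the Morse index of the ray.}

Classically each unit of $N$ adds the Gouy phase $-\pi/2$. At high frequency vacuum polarization thus multiplies this increment by $1+\alpha/3\pi$. The correction $\alpha/3\pi$ equals $\beta(e)/e$, where $\beta$ is the one-loop beta function of QED.

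\section{Polarization sum rule and horizon theorem}
\subsection{Polarization sum rule}
The trace of the first term in (\ref{low}) is $-11\alpha R_{uu}/180\pi m^2$. The null energy condition therefore fixes the sign of the polarization sum at low frequency \cite{Shore96,AKN}. (The rule is printed in \cite{AKN} with the opposite overall sign. Ours is the sign for which photons in a Robertson--Walker universe are superluminal, as in \cite{DH}.) We now show that no such rule holds at all frequencies. The same example settles the power of $N$ in (\ref{main}).

Let $b$ be a smooth real function supported in $(2,4)$ with $\hat b(4)\neq0$. For a small fixed $\epsilon>0$ put
\begin{equation}
\vartheta=u+\epsilon b,\qquad\rho=\dot\vartheta^{-1/2},\qquad h={\rm diag}\big(\dot\vartheta^2-\ddot\rho/\rho,\ 1\big),
\end{equation}
so that $\frac12\one\leq h\leq2\cdot\one$. In terms of Hermite functions $f_j$, the Schr\"odinger equation has the solutions \cite{LR}
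\begin{equation}\label{modes}
\rho^{-1/2}e^{i\dot\rho x_1^2/2\rho}f_j(x_1/\rho)f_k(x_2)\,e^{-i(j+\frac12)\vartheta-i(k+\frac12)u}.
\end{equation}
Outside the bump these are the modes of the unit oscillator $H=\frac12(p^2+x^2)$, whose eigenvalues are the positive integers.

Repeat the bump $n$ times with period $\tau=2\pi-\varsigma/n$, where $\varsigma=\pm1$. Outside $[-1,n\tau+1]$ let $h$ fall from $\one$ to zero along fixed isotropic ramps. The resulting profile satisfies (\ref{nec}). By Sturm comparison $\ell\geq\pi/\sqrt2$, and $N/n$ lies between two positive constants. The evolution over one period is $U(\tau,0)=e^{i\varsigma H/n}$. We take $\omega=m^2n^2$. Then $z\geq2/n^2$, and $nz\to0$ for each $\xi\in(0,1)$.

Let $\sigma$ be a smooth step rising in $[-\frac12,\frac12]$. Partition unity into the functions $\chi_k=\sigma(u-k\tau)-\sigma(u-(k+1)\tau)$, $0\leq k<n$, and two end pieces. Periodicity gives
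\begin{equation}\label{floquet}
V_a[\chi_k]=e^{izk\tau}e^{-i\varsigma kH/n}V_a[\chi_0].
\end{equation}
As $n\to\infty$ at fixed $\xi$, $V_0[\chi_0]$ and $V_0^\flat[\chi_0]$ tend to zero, because they carry a factor $\sqrt z$. The vectors $V_i[\chi_0]$ tend to limits $v_i$. The component of $v_1$ along the mode $(j,k)=(1,2)$ of (\ref{modes}) is a nonzero constant times
\begin{equation}
\int_0^{2\pi}\dot\vartheta^{3/4}e^{4iu+3i\epsilon b/2}du=-\frac{3i}2\,\epsilon\,\hat b(4)+O(\epsilon^2).
\end{equation}
Hence $v_1\neq0$ for small $\epsilon$.

We next show that all terms of $T$ are $o(n^2)$, except the products $\langle V_i[\chi_j],V_{i'}[\chi_k]\rangle$ with $j\geq k+2$. Subdividing into short cells and using (\ref{local}) and (\ref{product}) bounds $\|\chi_k\|$ and $T(\chi_j,\chi_k)$ uniformly in $z$ and $n$. Pairs with $|j-k|\leq1$ therefore contribute $O(n)$. Each end piece is a bounded number of short cells plus a step in the flat region. By (\ref{norm}) its squared norm is $O(\log n)$, so the end pieces contribute $O(n\sqrt{\log n})$. For $j\geq k+2$ the flat kernel $K^\flat_\perp=O(t^{-2})$ contributes $O(n)$, and the $00$ entries contribute $o(n^2)$.

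By (\ref{floquet}) the remaining terms form a Riemann sum, and
\begin{equation}
\frac{\tr T_\perp}{n^2}\longrightarrow\sum_i\int_0^1(1-s)\,\langle v_i,e^{i\varsigma sH}v_i\rangle\,ds .
\end{equation}
The same estimates bound $T/n^2$ uniformly in $\xi$, so (\ref{Theta}) gives
\begin{equation}\label{square}
\lim_{n\to\infty}\frac{{\rm Re}\,\tr\Theta}{n^2}=-\varsigma\,\frac{2\alpha}3\sum_i\Big\langle v_i,\frac{H-\sin H}{H^2}\,v_i\Big\rangle .
\end{equation}
The sum on the right is strictly positive.

{\it There are rays that satisfy the null energy condition, with $N$ arbitrarily large and $\omega/m^2\ell=O(N^2)$, on which the polarization summed real phase exceeds $c\,\alpha N^2$ in absolute value, for a fixed $c>0$. It can be either an advance or a delay.}

On these rays the logarithm in (\ref{main}) is $O(\log N)$. Hence $N^2$ cannot be replaced there by any lower power, even for the real part alone. The quadratic growth arises because a pair created in one period is refocused and reabsorbed coherently in every later one. A local refractive index, summed over identical periods, could give only linear growth.

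\subsection{Horizon theorem}
The remaining case is $N=0$. It includes every complete achronal ray, such as a complete generator of an event horizon. A complete null geodesic that satisfies (\ref{nec}) and has no conjugate points has $h\equiv0$, by Proposition 4.4.5 of \cite{HE}. Then $K=K^\flat$, and {\it the refractive index is classical for both polarizations at every frequency}. This is the horizon theorem of \cite{Shore96,AKN} in the form found for principal null rays in \cite{HSS}. It is not new, but it can now be read as the case $N=0$ of (\ref{main}).

\section{Discussion}
The question raised in \cite{AKN} has the following answer at one loop. Under the null energy condition, distance alone does not make the correction to the optical path pile up. At a given $\omega/m^2\ell$, the phase can become large only if the ray passes through many conjugate points. It is then bounded by the square of their number, and (\ref{square}) shows that this growth occurs, up to a logarithm. At a fixed number of conjugate points, the linear growth with frequency predicted by the Drummond--Hathrell index gives way to growth that is at most logarithmic. Equation (\ref{high}) extends the high frequency behaviour found for single shock waves in \cite{HSshock} to all nondegenerate lenses in spinor QED, and (\ref{quant}) evaluates it for all conformally flat ones.

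The results are statements about the one-loop phase (\ref{Theta}). This is the full order $\alpha$ phase in a plane wave. In other space-times it is the leading term in the weak curvature and eikonal approximations of \cite{HS,HSS}, and we have not estimated the corrections to those approximations. When the phase approaches unity, higher orders in $\alpha$ must be included, so (\ref{square}) does not by itself exhibit a resolvable time advance. The constant in (\ref{main}) has not been evaluated. We have also not determined whether the factors $N^2$ and $\log(2+\omega/m^2\ell)$ can be attained at the same time.

\begin{thebibliography}{99}
\bibitem{DH} I.~T.~Drummond and S.~J.~Hathrell, Phys. Rev. D {\bf 22}, 343 (1980).
\bibitem{ShoreRev} G.~M.~Shore, {\it Quantum gravitational optics}, arXiv:gr-qc/0304059.
\bibitem{AKN} N.~Ahmadi, S.~Khoeini-Moghaddam and M.~Nouri-Zonoz, {\it Fermat's principle in quantum gravitational optics}, arXiv:gr-qc/0612192.
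\bibitem{Shore96} G.~M.~Shore, Nucl. Phys. B {\bf 460}, 379 (1996).
\bibitem{HS} T.~J.~Hollowood and G.~M.~Shore, {\it The refractive index of curved spacetime: the fate of causality in QED}, arXiv:0707.2303; {\it The causal structure of QED in curved spacetime: analyticity and the refractive index}, arXiv:0806.1019.
\bibitem{HSS} T.~J.~Hollowood, G.~M.~Shore and R.~J.~Stanley, {\it The refractive index of curved spacetime II: QED, Penrose limits and black holes}, arXiv:0905.0771.
\bibitem{HSopt} T.~J.~Hollowood and G.~M.~Shore, {\it The effect of gravitational tidal forces on renormalized quantum fields}, arXiv:1111.3174.
\bibitem{OS} J.~Osorio Morales and O.~Santill\'an, {\it The Maslov index and some applications to dispersion relations in curved space times}, arXiv:2210.03229.
\bibitem{HSshock} T.~J.~Hollowood and G.~M.~Shore, {\it Causality violation, gravitational shockwaves and UV completion}, arXiv:1512.04952; see also arXiv:1601.06989.
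\bibitem{BILS} B.~Bellazzini, G.~Isabella, M.~Lewandowski and F.~Sgarlata, {\it Gravitational causality and the self-stress of photons}, arXiv:2108.05896.
\bibitem{dRT} C.~de Rham and A.~J.~Tolley, {\it Causality in curved spacetimes: the speed of light and gravity}, arXiv:2007.01847.
\bibitem{CdRMT} C.~Y.-R.~Chen, C.~de Rham, A.~Margalit and A.~J.~Tolley, {\it Surfin' pp-waves with good vibrations: causality in the presence of stacked shockwaves}, arXiv:2309.04534.
\bibitem{DDG} M.~Deb, J.~Desai and D.~Ghosh, {\it Stable causality and microcausality for Drummond--Hathrell photons}, arXiv:2602.06083.
\bibitem{BKS} J.~D.~Bjorken, J.~B.~Kogut and D.~E.~Soper, Phys. Rev. D {\bf 3}, 1382 (1971).
\bibitem{Gibbons} G.~W.~Gibbons, Commun. Math. Phys. {\bf 45}, 191 (1975).
\bibitem{Morse} K.~Uhlenbeck, Topology {\bf 14}, 69 (1975); V.~Perlick, {\it Ray Optics, Fermat's Principle, and Applications to General Relativity} (Springer, 2000).
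\bibitem{Stein} E.~M.~Stein, {\it Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, 1970), Chap.~VI.
\bibitem{LR} H.~R.~Lewis and W.~B.~Riesenfeld, J. Math. Phys. {\bf 10}, 1458 (1969).
\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis, {\it The Large Scale Structure of Space-Time} (Cambridge University Press, 1973).
\end{thebibliography}
\end{document}
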